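# An exact directed-percolation limit of the tape-peeling model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that the tape-peeling model belongs to the one-dimensional directed percolation (DP) class. We derive DP from its equations of motion. For suitable unit parameters, weak coupling and rare noise, the peeling trace coincides with a two-state particle system, up to short transients and an explicit error probability. The limit has a continuous transition in the peel speed. Its exponents $\beta$, $\mu_\parallel$ and $\mu_\perp$ are exactly those of the contact process. We also prove that a limit is needed: at the published parameters, the order parameter never vanishes and the gap distributions have exponential tails.

## Introduction

A peeled adhesive tape keeps a record of how it came off. Slow peeling leaves air tunnels in the adhesive, and the trace looks white. Fast peeling collapses the tunnels, and the trace looks black. At intermediate speeds the two states form a fractal mixture [1].

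Taga and Yamazaki modelled the peel front as a ring of $N$ units with deformations $u_i$ [2]. In the shifted variable $x_i=u_i+x_r$, the model is

$$
\ddot x_i=-W'(x_i)-\gamma(x_i)\dot x_i+D_1\Delta x_i+D_2\Delta\dot x_i, \tag{1}
$$

$$
W(x)=\tfrac34x^4-x^3+bVx,\qquad \gamma(x)=b-\frac{a}{1+20(x-x_d)^2}.
$$

Here $V$ is the peel speed and $\Delta x_i=x_{i+1}+x_{i-1}-2x_i$. Each unit is *reset*, $u_i\to0$, at the times of its own Poisson process of rate $p$. A reset does not change the velocity. The constant $x_r$ places the double well relative to the reset level. A unit is white if $x_i>0$ and black otherwise.

Taga, Toda and Yamazaki [3] simulated Eq. (1) with the *published parameters*

$$
x_r=-1,\quad x_d=0,\quad a=2,\quad b=1,\quad D_1=1,\quad D_2=0.1,\quad p=0.01. \tag{2}
$$

They fitted the black fraction to $(V-V_c)^\beta$ and the white gaps at $V_c$ to power laws with exponents $\mu_\parallel$ and $\mu_\perp$. The three exponents agreed with DP values, and they concluded that the model is in the DP class.

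That evidence is numerical, and we know of no derivation. The link between coupled oscillators and DP goes back to a conjecture of Pomeau [4]. The closest rigorous results concern coupled map lattices that are built to emulate a probabilistic cellular automaton [5].

In this paper, we obtain the contact process from Eq. (1) itself, and we show how far the DP description can hold at the parameters (2). The proofs adapt three known ideas: capture into a well under weak friction [6], the Melnikov integral [7], and the comparison of pivotal events by Aizenman and Grimmett [8].

## Directed percolation

The standard representative of DP is the contact process on $\mathbb Z$ [9,10]. A black site turns white at rate 1, and a white site turns black at rate $\lambda$ times its number of black neighbours. Let $\rho_{\rm CP}(\lambda)$ be the long-time black density from the all-black state. We use three known facts.

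- The critical value satisfies $1\le\lambda_c\le2$ [10].
- $\rho_{\rm CP}$ is continuous, and it vanishes exactly for $\lambda\le\lambda_c$ [10,11].
- The density also tends to $\rho_{\rm CP}$ when the initial colours are independent fair coin flips [10].

As in the fits of Ref. [3], black is the active state.

Let $\sigma$ be the process in which a black site turns white at rate $q$, and a white site with 0, 1 or 2 black neighbours turns black at rate $0$, $\phi$ or $1$. For $\phi\ge1/2$ this is the $\theta$-contact process [12]. For $\phi=1/2$ it is the contact process with $\lambda=1/(2q)$, run at speed $q$.

**Theorem 1.** *Let $0<q<1$. There are constants $a,b,V_0>0$ and $x_r<x_d<0$, and a smooth function $\phi$ from an interval $(s_-,s_+)$ onto $(0,1)$ with $\phi'>0$, for which the following holds. Put*

$$
D_1=\epsilon,\quad D_2=\frac{\epsilon}{10},\quad V=V_0+\frac{\epsilon s}{b},\quad \eta=\sqrt\epsilon+p\log\frac1\epsilon ,
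$$

*with $\epsilon$ and $\eta$ small. Start each unit at the white rest point or on the black cycle of Lemma 2. Then Eq. (1) can be coupled to $\sigma$, with rates $q$ and $\phi(s)$ and the same initial colours, in the following way.*

*Take any $L$ consecutive units and any $T\ge\log(1/\eta)$. With probability at least*

$$
1-C(L+T)\,T\,\eta ,
$$

*each of these units has colour $\sigma_i(pt)$ at every time $t\le T/p$ that is farther than $C\log(1/\epsilon)$ from its own resets. The constant $C$ is independent of $N$, and uniform for $s$ in compact subsets of $(s_-,s_+)$.*

The excluded transients occupy a fraction $O(\eta)$ of the trace. Let $\rho(s)$ be the long-time black density of $\sigma$ on $\mathbb Z$. From an all-black start, the mean black fraction of the chain at time $T/p$ tends to $\rho(s)$ whenever $T\to\infty$, $T^2\eta\to0$ and $N\ge10T$.

**Theorem 2.** *Take $q=1/(2\lambda_c)$ and define $s_c$ by $\phi(s_c)=1/2$. At $s=s_c$, $\sigma$ is the critical contact process. For $s\le s_c$, $\rho(s)=0$. For $s>s_c$, with $\delta=\phi(s)-1/2$,*

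$$
\rho_{\rm CP}(\lambda_c+\delta/5)\le\rho(s)\le\rho_{\rm CP}(\lambda_c+4\delta). \tag{3}
$$

At $s_c$ the gap distributions are those of the critical contact process, and so are $\mu_\parallel$ and $\mu_\perp$. Since $\phi'(s_c)>0$, Eq. (3) gives the same $\beta$, with the peel speed as the only control parameter. We need not assume that $\beta$ exists. The upper and lower limits of $\log\rho(s)/\log(s-s_c)$ as $s\downarrow s_c$ equal their counterparts for the contact process.

**Theorem 3.** *Take the parameters (2), or the same ones with any $p>0$. Let $0\le V\le1$ and $u_i(0)=\dot u_i(0)=0$. For every integer $R\ge1$ there is $\pi_R>0$, independent of $N$ and $V$, with the following property. Given $n$ disjoint space-time boxes of $R$ units and duration $R+1$, the probability that none contains an all-black $R\times R$ square is at most $(1-\pi_R)^n$.*

Consider the raw trace, or any denoised trace that keeps the centres of sufficiently large black squares. By Theorem 3, its black fraction is bounded below throughout $0\le V\le1$. Also, the probability that a segment in space or time is entirely white decays exponentially in its length. The power laws of Ref. [3] therefore cannot be asymptotic at fixed $p$.

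### A bound on the deformation

**Lemma 1.** *Suppose that the mean of $\gamma$ between $x_r$ and any other point is at least some $\gamma_0>0$. Let $0\le D_1\le1$, $0\le D_2\le b/4$ and $|bV|\le1$, and let the initial state of every unit lie in a fixed bounded set. Then all $|u_i|$ and $|\dot u_i|$ are bounded, uniformly in $t$, $N$, $D_1$, $D_2$, $V$ and the reset times.*

*Proof.* Write $W'(u+x_r)=3u^3+c_2u^2+c_1u+c_0$, and put

$$
Q(u)=\tfrac34u^4+\tfrac13c_2u^3+c_2^2u^2\ge0,\qquad H_i=\tfrac12\dot u_i^2+Q(u_i).
$$

A reset does not increase any $H_i$. Let $K$ be large, and suppose that some $H_i$ first reaches $K^2/2$ at time $t^*$. Until then, $|\dot u_j|\le K$ and $|u_j|=O(\sqrt K)$ for all $j$. Hence, between resets,

$$
dH_i\le\big[-(\gamma+2D_2)|\dot u_i|+2D_2K+O(\sqrt K)\big]\,|du_i|. \tag{4}
$$

In the variable $y=u_i/\sqrt K$ and the time $\sqrt K\,t$, the motion obeys $y''=-3y^3+O(K^{-1/2})$. Going backward from $t^*$, we therefore meet a zero of $u_i$ within time $O(K^{-1/2})$, at a crossing or at a reset. Let $t_0$ be the last zero before $t^*$.

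On $[t_0,t^*]$ the unit makes at most one excursion out and back, with

$$
|\dot u_i|=K\Big(\sqrt{\,|1-(u_i/u_m)^4|\,}+o(1)\Big),\qquad u_m=(2/3)^{1/4}\sqrt K .
$$

Let $\ell>0$ be the length of this path, and fix a small $\kappa>0$.

If $\ell\le\kappa u_m$, the path is monotone and $|\dot u_i|=K(1+O(\kappa^4)+o(1))$. By Eq. (4), $H_i$ changes by at most $-K\ell\,(\gamma_0-O(\kappa^4)-o(1))<0$.

If $\ell>\kappa u_m$, then $\int(b-\gamma)|du_i|=O(1)=o(\ell)$. Since $\sqrt{1-w^4}\ge1-w^4$ on $[0,1]$, the mean of $|\dot u_i|$ with respect to path length is at least $(2/5-o(1))K$. The change is then at most

$$
K\ell\big(-\tfrac25(b+2D_2)+2D_2+o(1)\big)\le-K\ell\,\big(b/10-o(1)\big)<0 .
$$

In both cases $H_i(t_0)>K^2/2$, which is a contradiction. ∎

### A single unit

**Lemma 2.** *For $0<q<1$, one can choose $a,b,x_d,x_r,V_0$ so that $\gamma$ satisfies the hypothesis of Lemma 1 and an uncoupled unit at $V=V_0$ has the following properties in the plane $(x,v=\dot x)$.*

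*(i) There are an exponentially stable rest point $P_+=(x_+,0)$ with $x_+>0$, a saddle $P_0=(x_0,0)$, and a hyperbolic attracting cycle $\Gamma=\{(X(t),\dot X(t))\}$ of period $\Theta$ in $x<0$. The right and left unstable branches of $P_0$ tend to $P_+$ and $\Gamma$, respectively.*

*(ii) The solution $x^*(t)$ starting at $(x_r,0)$ increases to $x_0$.*

*(iii) There are $v_-<0<v_+$ such that, for $v$ in a neighbourhood of the range of $\dot X$, the orbit of $(x_r,v)$ tends to $P_0$ if $v\in\{v_-,0,v_+\}$, to $P_+$ for the other $v\in(v_-,v_+)$, and to $\Gamma$ otherwise. The function $\dot X$ meets these three values transversally, and lies in $(v_-,v_+)$ for a fraction $q$ of its period.*

*(iv) Put $\psi(t)=\dot x^*(t)\exp\int_0^t\gamma(x^*(t'))\,dt'$ and*

$$
m(\theta)=\int_0^\infty\psi(t)\Big[x_+-X(\theta+t)-\tfrac1{10}\dot X(\theta+t)\Big]dt .
$$

*Then $m$ has exactly two critical points per period, and $0<\max m<2\min m$.*

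*Proof.* Put $bV_0=F\in(0,4/9)$, so that $W$ has critical points $x_-<0<x_0<x_+$. Put $x_d=x_-$, $a=b(1+\alpha)$ and $\alpha=kb$. We let $b\to0$, with $k$ in a compact subset of $(0,\infty)$. With $\xi=x-x_-$ and $E=v^2/2+W(x)-W(x_0)$,

$$
\gamma=b\,g_\alpha,\qquad g_\alpha=\frac{20\xi^2-\alpha}{1+20\xi^2},\qquad dE=-b\,g_\alpha\,v\,dx .
$$

The level set $E=0$ is a figure eight. Let $I_\pm=\oint g_0v\,dx>0$ be the integrals over its right and left loops. As $F\to4/9$, only the right loop shrinks to a point. We may therefore fix $F$ such that

$$
\frac{I_+}{I_++I_-}<\sin^2\frac{\pi q}{2}. \tag{5}
$$

*Basins.* Follow a stable or unstable branch of $P_0$ for a bounded number of turns. Along it $E=O(b)$, so the branch converges to the figure eight. Each half-loop then changes $E$ by $bI_\pm/2+o(b)$ in absolute value.

Traced backward, the stable branches thus cross the axis $v=0$, to the left of the figure eight, at the successive energies

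$$
e_1=\tfrac12bI_-,\qquad e_2=b\big(\tfrac12I_-+I_+\big),\qquad e_3=b\big(\tfrac32I_-+I_+\big),
$$

up to $o(b)$. The first and third crossings belong to the left branch, and the second to the right branch. Define $x_r$ to be the first crossing. This gives (ii).

Orbits cannot cross these branches. An orbit starting on the axis between the first and second crossings passes the barrier once and is trapped in the right well. There $\gamma>0$, so it tends to $P_+$. The right unstable branch does the same.

An orbit starting between the second and third crossings passes the barrier twice. It then turns back in the left well, inside the first turn of the left unstable branch, and is trapped there. The point $(x_-,0)$ repels, because $\gamma(x_-)<0$. By the Poincaré–Bendixson theorem, this orbit and the left unstable branch tend to cycles in the left well.

*The cycle.* On any cycle in the left well, $\oint g_\alpha v\,dx=0$ and $E$ varies by $O(b)$. On every nontrivial level curve in that well, including the loop, $\oint g_0v\,dx>0$. Hence the amplitude $A=\max|\xi|$ tends to zero as $b\to0$.

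The equation for $\xi/A$ then tends to a harmonic oscillator with $\omega^2=W''(x_-)$. After a shift of time, $\xi/A\to\cos\omega t$ in $C^3$ on bounded intervals, and $\Theta\to2\pi/\omega$. The condition $\oint g_\alpha v^2dt=0$ gives $\alpha=5A^2(1+o(1))$. Consequently,

$$
\oint\gamma\,dt=b\Theta\big(10A^2-\alpha+o(\alpha)\big)=b\Theta\alpha\,(1+o(1))>0 .
$$

Every such cycle is therefore hyperbolic and attracting. Two nested attracting cycles would have a non-attracting one between them, so the cycle is unique. This proves (i).

*The fraction $q$.* For $|v|=O(\sqrt b)$, the orbit through $(x_r,v)$ meets the axis just left of $x_r$, at energy $e_1+v^2/2+o(b)$. It does so forward in time if $v<0$ and backward if $v>0$. For each sign of $v$, the meeting point is monotone in $v$. The second crossing thus corresponds to velocities $v_\pm\sim\pm\sqrt{2bI_+}$, and the third to $|v|\sim\sqrt{2b(I_++I_-)}$.

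The velocity on $\Gamma$ has amplitude $\omega A\sim\omega\sqrt{kb/5}$. Take $k$ near

$$
k_0=\frac{10I_+}{\omega^2\sin^2(\pi q/2)} .
$$

By Eq. (5), the amplitude lies strictly between those two levels. The fraction of the period with $\dot X\in(v_-,v_+)$ tends to $\frac2\pi\arcsin\sqrt{10I_+/(k\omega^2)}$. This limit is strictly decreasing in $k$ and equals $q$ at $k_0$. For fixed small $b$ the fraction is continuous in $k$, so some $k$ near $k_0$ gives exactly $q$. This proves (iii).

*The function $m$.* Let $x_h(t)$ be the left homoclinic orbit at $b=0$, with $\dot x_h(0)=0$. By continuity of the stable manifold, $\psi\to\dot x_h$ with a uniform exponential bound. Hence, in $C^2$,

$$
m(\theta)=(x_+-x_-)\int_0^\infty\psi\,dt-A\,\mathrm{Re}\Big[\big(1+\tfrac{i\omega}{10}\big)Ze^{i\omega\theta}\Big]+o(A),\qquad Z=\int_0^\infty\dot x_he^{i\omega t}dt .
$$

The first term has a positive limit and $A\to0$. So (iv) follows if $Z\ne0$.

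With $w=1/(x_0-x_h)$, the equation $E=0$ becomes $\dot w^2=\Lambda_0^2w^2+cw-3/2$ for constants $\Lambda_0>0$ and $c$. The two roots have opposite signs. Thus $w=B(\cosh\Lambda_0t+\cos\vartheta)$ with $B>0$ and $0<\vartheta<\pi$. Integration by parts and a standard cosine transform give

$$
\mathrm{Im}\,Z=\omega\int_0^\infty\frac{\cos\omega t}{w(t)}\,dt=\frac{\pi\omega\,\sinh(\vartheta\omega/\Lambda_0)}{B\Lambda_0\sin\vartheta\,\sinh(\pi\omega/\Lambda_0)}>0 .
$$

Finally, $g_0$ vanishes only at $x_-$ and tends to 1 at infinity, while $x_r\to x_h(0)\ne x_-$. The means of $g_0$ starting from $x_r$ therefore have a positive lower bound. Since $g_\alpha\ge g_0-\alpha$, the hypothesis of Lemma 1 holds for small $b$. ∎

### The outcome of a reset

Fix the constants of Lemma 2. With the parameters of Theorem 1, each unit obeys the uncoupled equation at $V_0$ with the extra force

$$
\epsilon h_i,\qquad h_i=-s+\Delta\big(x+\tfrac1{10}\dot x\big)_i .
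$$

By Lemma 1, $h_i$ is bounded whatever the other units do.

Near $P_+$ and near $\Gamma$, take a Lyapunov function $\mathcal V$ comparable to the squared distance from the attractor. Then $\dot{\mathcal V}\le-c\mathcal V+C\epsilon\sqrt{\mathcal V}$. Each attractor thus has a forward-invariant neighbourhood of radius $O(\epsilon)$, which nearby orbits enter in time $O(\log(1/\epsilon))$. Call a unit *settled* when it is in one of these two neighbourhoods.

A settled unit stays settled until its own next reset. The phase $\theta$ of a settled black unit, defined by the nearest point of $\Gamma$, obeys $\dot\theta=1+O(\epsilon)$. Define

$$
z(s)=\int_0^\infty\psi(t)\Big[-s+2\big(x_+-x^*-\tfrac1{10}\dot x^*\big)\Big]dt .
$$

This is a strictly decreasing affine function of $s$.

**Lemma 3.** *There are a constant $C_1$ and a time $\tau=O(\log(1/\epsilon))$ with the following property. Suppose that units $i-1,i,i+1$ are settled when $i$ is reset, and that none of them is reset during the next $\tau$.*

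*(a) Let $i$ be black with phase $\theta$, and let $\dot X(\theta)$ be at distance at least $C_1\sqrt\epsilon$ from $\{v_-,0,v_+\}$. Then $i$ settles within time $\tau$. It becomes white exactly when $\dot X(\theta)\in(v_-,v_+)$.*

*(b) Let $i$ be white, and put $M=z(s)-\sum_jm(\theta_j)$, summed over its black neighbours. If $|M|\ge C_1\sqrt\epsilon$, then $i$ settles within time $\tau$. It stays white exactly when $M>0$.*

*Proof.* The eigenvalues at the saddle are $\Lambda>0$ and $-\Lambda-\gamma(x_0)$. Choose smooth local coordinates whose axes are the stable manifold $y_2=0$ and the unstable manifold $y_1=0$, with $y_2>0$ on the side leading to $P_+$. Then

$$
\dot y_2=\big(\Lambda+O(|y|)\big)y_2+O(\epsilon),
$$

while $y_1$ contracts up to $O(\epsilon)$.

Fix a small box whose two exit faces lie in the basins of $P_+$ and $\Gamma$. For a suitable $C_0$, an orbit in the box with $|y_2|\ge C_0\epsilon$ keeps the sign of $y_2$. It exits, and settles at the corresponding attractor, in time $O(\log(1/\epsilon))$.

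(a) The unit restarts at $(x_r,\dot X(\theta)+O(\epsilon))$. The stable manifold crosses the line $x=x_r$ transversally at $v_\pm$. At $v=0$ it has a quadratic tangency, because $W'(x_r)\neq0$. The starting point is therefore at distance at least a constant times $C_1^2\epsilon$ from the stable manifold.

By Lemma 2(iii) and compactness, the unforced orbit enters the box, or a small neighbourhood of an attractor, within a bounded time. During that time, the distance from the stable manifold changes by a bounded factor and the force displaces the orbit by $O(\epsilon)$. For large $C_1$, the forced and unforced orbits therefore reach the same attractor.

(b) Put the reset at time 0, and let $\zeta=(\zeta_x,\zeta_v)$ be the deviation from $(x^*,\dot x^*)$. Then $\zeta(0)=(0,O(\epsilon))$. The Jacobian along $x^*$ converges exponentially to that at $P_0$, so the linearized flow over a time $t$ has norm $O(e^{\Lambda t})$. Variation of constants gives

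$$
|\zeta(t)|=O(\epsilon e^{\Lambda t})\quad\text{for}\quad t\le t_1=\frac{\log(1/\epsilon)}{2\Lambda}.
$$

The quadratic terms contribute only $O(\epsilon^2e^{2\Lambda t})$, which closes this estimate. Define

$$
G(t)=\big(\dot x^*\zeta_v-\ddot x^*\zeta_x\big)\exp\int_0^t\gamma(x^*)\,dt' .
$$

Then $G(0)=0$, and differentiation gives $\dot G=\psi\,(\epsilon h_i+O(|\zeta|^2))$. Moreover, $\psi=O(e^{-\Lambda t})$.

The neighbours stay settled. In $h_i$ we may thus replace a white neighbour by $x_+$, a black neighbour by $X(\theta_j+t)$, and the unit itself by $x^*$, with error $O(\epsilon e^{\Lambda t})$. Integrating,

$$
G(t_1)=\epsilon\big[M+O(\epsilon t_1)+O(e^{-\Lambda t_1})\big]+O(\epsilon^2e^{\Lambda t_1})=\epsilon\big[M+O(\sqrt\epsilon)\big].
$$

Now $G(t_1)$ is the component of $\zeta$ normal to the stable manifold, multiplied by a positive factor of order $e^{-\Lambda t_1}=\sqrt\epsilon$. The positive side is the side of larger $v$, which leads to $P_+$.

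At time $t_1$ the orbit is inside the box and $|\zeta|^2=O(\epsilon)$. Hence $y_2=c_\epsilon\sqrt\epsilon\,M+O(\epsilon)$, where $c_\epsilon$ is bounded below by a positive constant. For large $C_1$, $|y_2|\ge C_0\epsilon$ and $y_2$ has the sign of $M$. ∎

### Proof of Theorem 1

Let $(s_-,s_+)$ be the interval on which $\min m<z(s)<\max m$. Let $\phi(s)$ be the fraction of phases with $m(\theta)>z(s)$. By Lemma 2(iv), $\phi$ is smooth, $\phi'>0$, and its range is $(0,1)$. The same lemma gives $M>0$ for a white unit with no black neighbour and $M<0$ for one with two, in both cases with a fixed margin.

*Independent labels.* The phases of different units may be correlated, but the resets sample them independently. To see this, divide time into slots $[n\Theta,(n+1)\Theta)$.

At the start of slot $n$, let $\theta_{i,n}$ be the phase of unit $i$ if it is settled and black. Otherwise, let it be the phase of its settled black neighbour if there is exactly one, and 0 in all other cases. Give a reset of $i$ at time $t$ in this slot the label

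$$
\theta=\theta_{i,n}+t-n\Theta\pmod\Theta .
$$

Also give it a new time $t'$, chosen independently and uniformly in the same slot.

The shift $\theta_{i,n}$ is determined by the past. A rotation of a Poisson process on a circle is again Poisson. Hence the points $(i,t')$ form independent Poisson processes of rate $p$, with independent uniform labels.

At each point $(i,t')$, update a colour configuration as follows.

- A black site turns white if $\dot X(\theta)\in(v_-,v_+)$.
- A white site with one black neighbour turns black if $m(\theta)>z(s)$.
- A white site with two black neighbours turns black.

This process has exactly the law of $\sigma(pt)$.

*Errors.* Call a reset of $i$ *bad* in any of these cases:

- Another reset of $i-1$, $i$ or $i+1$ occurs within time $\tau+2\Theta$ of it.
- Its label puts $\dot X(\theta)$ within $2C_1\sqrt\epsilon$ of $\{v_-,0,v_+\}$.
- Its label puts $m(\theta)$ within $2C_1\sqrt\epsilon$ of $z(s)$.

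These levels are crossed transversally, so the excluded labels have measure $O(\sqrt\epsilon)$. The expected number of bad resets of one unit up to time $T/p$ is therefore $O(T\eta)$.

Suppose that a reset of $i$ is not bad, and that all earlier resets of $i-1,i,i+1$ settled with the colours prescribed by $\sigma$. These three units are then settled, and agree with $\sigma$, at the start of the slot. The label differs from the relevant true phase by $O(\epsilon)$. By Lemma 3, this reset also settles with the colour prescribed by $\sigma$.

It remains to identify the resets needed in this induction. Start with the $L$ given units at time $T/p$ and go backward. Whenever an end unit of the current interval is reset, add its outer neighbour. Only resets inside this growing interval are needed.

Each end advances by at most a Poisson number of sites with mean $T$. This number exceeds $4T$ with probability at most $e^{-T}\le\eta$. The probability of a bad reset among the $L+8T$ surrounding units is $O((L+T)T\eta)$.

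Outside these events, the induction gives agreement at all times farther than $\tau+\Theta$ from a unit's own resets. ∎

The same backward interval shows that the ring and $\mathbb Z$ are interchangeable, up to probability $2e^{-T}$, when $N>L+8T+2$.

### Proof of Theorem 2

Write $(r_1,r_2)$ for the birth rates with one and two black neighbours, and keep the death rate $q$ fixed. For $r_1\le r_2$, the density is nondecreasing in both rates [10]. Comparison with $(1/2,1)$ gives $\rho(s)=0$ for $s\le s_c$. For $s>s_c$, comparison with $(\phi,2\phi)$ gives the upper bound in Eq. (3), since $\phi/q=\lambda_c+2\lambda_c\delta\le\lambda_c+4\delta$.

For the lower bound, consider $r_1\le r_2\le2r_1$ with $1\le r_2\le2$. Construct the process from independent Poisson marks at each site:

- death marks at rate $q$;
- birth marks from the left neighbour, and from the right neighbour, at rate $r_2-r_1$ each;
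- birth marks from either neighbour at rate $2r_1-r_2$.

The total rate of birth marks is $r_2$. A site is black exactly when a directed path, following birth marks and avoiding death marks, reaches it from an initially black site.

Start from fair coin flips, and let $f(r_1,r_2)$ be the probability that site 0 is black at time $t$. Let $\mathcal A_n(i,t')$ be the event that

- site $i$ has exactly $n$ black neighbours at time $t'$,
- a path leads from $(i,t')$ to $(0,t)$, and
- site 0 is white at time $t$.

On this event $i$ is white at $t'$, and turning it black would make site 0 black at $t$. Duhamel's formula for the generator gives

$$
\frac{\partial f}{\partial r_n}=\sum_i\int_0^t\Pr[\mathcal A_n(i,t')]\,dt',\qquad n=1,2 .
$$

On $\mathcal A_2(i,t')$, consider the last mark before $t'$ at either neighbour of $i$. It must be a birth mark. Change it into a death mark.

That neighbour is now white at $t'$. The other neighbour has no later mark before $t'$, so it stays black. The path from $(i,t')$ is untouched, and site 0 remains white at $t$ by monotonicity. Thus $\mathcal A_1(i,t')$ occurs.

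Given all mark positions and all other types, the odds of a death mark against a birth mark are $q/r_2<1$. If neither neighbour has a mark before $t'$, change the initial colour of $i+1$ instead, at odds 1. It follows that

$$
\frac{\partial f}{\partial r_1}\ge\frac q{r_2}\,\frac{\partial f}{\partial r_2}\ge\frac q2\,\frac{\partial f}{\partial r_2}.
$$

Hence $f$ is nonincreasing along the segment

$$
(r_1,r_2)=\big(\phi-y,\;1+qy/2\big),\qquad 0\le y\le\frac{4\delta}{4+q}.
$$

This segment stays in the allowed region. At its end $r_2=2r_1$, so the process is the contact process with

$$
\lambda=\frac{r_1}{q}=\lambda_c+\frac{\delta}{4+q}\ge\lambda_c+\frac\delta5 .
$$

The all-black start dominates the coin-flip start. Letting $t\to\infty$ proves the lower bound. ∎

### Proof of Theorem 3

We check the hypothesis of Lemma 1 for the parameters (2) by bounding the mean of $2/(1+20y^2)$ between $-1$ and $x$.

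- For $x\le0$, monotonicity bounds the mean by $\pi/\sqrt{20}<0.71$.
- For $0\le x\le1$, the inequality $\arctan w\le\pi/4+(w-1)/2$, valid for $w\ge0$, bounds it by $(0.84+x)/(1+x)\le0.92$.
- For $x\ge1$, the integral is less than $1.41$, so the mean is less than $0.71$.

Thus $\gamma_0=0.08$ works. Since $D_2=0.1\le b/4$, Lemma 1 gives an integer $K$ with $|\dot u_i|\le K$.

Divide the duration of a box into intervals of length $1/(2K)$. With probability

$$
\pi_R=\big(1-e^{-p/(2K)}\big)^{2KR(R+1)},
$$

each of its units is reset in each interval. In that case, after the first interval, each unit was always last reset at most $1/K$ ago. Hence $u_i\le1$, and the unit is black. These events are independent for disjoint boxes. ∎

## Discussion

The derivation gives each DP rate a mechanical meaning. Near $V_0$, a reset places a resting unit almost on the boundary between the two basins. A black neighbour can pull it across, and the peel speed sets the chance that this happens. A black unit carries its own velocity through the reset, so its fate is independent of its neighbours to leading order.

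With $\epsilon=p^2$, the correspondence covers $p^{-1/2+o(1)}$ units for a time $p^{-3/2+o(1)}$. The range of DP behaviour therefore grows without bound as $p\to0$. At fixed $p$, bursts of resets create black regions, as a field conjugate to the order parameter would [9]. The constant $\pi_R$ is very small, so Theorem 3 is compatible with the fits of Ref. [3] as intermediate scaling.

The results have three limits.

1. Theorems 1 and 2 require weak coupling, weak damping and a translated double well. At $D_1=1$, fractal traces also arise without noise [2]. We do not determine the universality class of that noiseless dynamics.
2. The choice $q=1/(2\lambda_c)$ makes the limit pass through the critical contact process. Theorem 1 holds for every $q\in(0,1)$, but we prove equality of exponents only for this value.
3. We identify the exponents with those of the contact process. Their numerical values still come from the literature.

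## Conclusion

We proved that the tape-peeling model has an exact DP limit, with an error bound independent of the system size. In this limit, the transition driven by the peel speed is continuous, and all three exponents measured in Ref. [3] equal those of the contact process. At the published parameters, we proved that the noise cuts off the corresponding power laws. Table I summarizes the comparison.

**Table I. Scaling exponents.**

| | $\beta$ | $\mu_\parallel$ | $\mu_\perp$ |
|---|---|---|---|
| One-dimensional DP, as quoted in [3] | 0.2765 | 1.841 | 1.748 |
| Published parameters, fitted [3] | 0.262(16) | 1.87(5) | 1.76(3) |
| Published parameters, asymptotically (Theorem 3) | order parameter does not vanish | exponential cutoff | exponential cutoff |
| Weak-coupling limit (Theorems 1 and 2) | equal to contact process | equal to contact process | equal to contact process |

## References

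[1] Y. Yamazaki and A. Toda, J. Phys. Soc. Jpn. **71**, 1618 (2002); Physica D **214**, 120 (2006).

[2] K. Taga and Y. Yamazaki, J. Phys. Soc. Jpn. **92**, 043001 (2023); arXiv:2301.11635.

[3] K. Taga, A. Toda and Y. Yamazaki, *Universality in the tape-peeling trace*, arXiv:2412.11101 (2024).

[4] Y. Pomeau, Physica D **23**, 3 (1986).

[5] G. Gielis and R. S. MacKay, Nonlinearity **13**, 867 (2000); J.-B. Bardet and G. Keller, Nonlinearity **19**, 2193 (2006); A. de Maere, Commun. Math. Phys. **297**, 229 (2010).

[6] A. Neishtadt, *Averaging method for systems with separatrix crossing*, Nonlinearity **30**, 2871 (2017), and references therein.

[7] V. K. Melnikov, Trans. Moscow Math. Soc. **12**, 1 (1963).

[8] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[9] H. Hinrichsen, Adv. Phys. **49**, 815 (2000).

[10] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985), Chaps. III and VI.

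[11] C. Bezuidenhout and G. Grimmett, Ann. Probab. **18**, 1462 (1990).

[12] M. Katori and N. Konno, J. Phys. A **26**, 6597 (1993).
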